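# Deformations in the large and a global Torelli theorem for twistor spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every compact complex manifold deformation equivalent to the twistor space of an irreducible holomorphic-symplectic manifold is a smooth holomorphic-symplectic fibration over a conic in the period domain. If $b_2\ge5$, the conics that occur are exactly the complex cycles transversal to all MBM hyperplanes. For K3 surfaces we classify all deformations of twistor spaces. Their bimeromorphism classes form the complement of an explicit divisor in the arithmetic quotient of the cycle space. This answers a question of Looijenga in terms of complex structures on $M\times S^2$, where $M$ is the K3 manifold.

## 1. Introduction

Let $M$ be the smooth manifold underlying an irreducible holomorphic-symplectic (IHS) manifold. A hyperkähler metric turns $M\times S^2$ into a non-Kähler complex manifold, its *twistor space*. This manifold is fibered over $\mathbb P^1$, and the period map embeds the base as a real conic in the period domain $\Omega$. The *cycle space* $C_1(\Omega)$ is the connected component of the space of smooth conics in $\Omega$ that contains the real ones. For K3 surfaces it has complex dimension $57$.

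Brecan, Kirschner and Schwald [BKS] identified the Kuranishi space of a twistor space with a germ of $C_1(\Omega)$. Greb and Schwald [GS] constructed moduli spaces of marked families over rational curves in $\Omega$. They also attached complex-hyperkähler metrics to small deformations of K3 twistor cycles, answering a question of Fels, Huckleberry and Wolf [FHW]. The global problem remained open.

**Question 1.1** (Looijenga [Loo]; see [GS, §1]). Does the cycle space parametrize geometric structures, in such a way that real cycles give Einstein metrics?

Looijenga asks for structures on $M$. We encode an Einstein metric by its twistor space, and show that the cycle space classifies all deformations of this complex manifold. Throughout, *deformation* means deformation in the large.

### 1.1. Persistence of the fibration

A small deformation of a twistor space is again fibered, by Kodaira's stability theorem. The difficulty lies in passing to limits. A smooth limit comes with no Kähler metric and no Hodge decomposition. A priori, its pencil could have base points, the fibers could degenerate, and the conic could escape to the boundary of $\Omega$. We exclude all three possibilities.

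**Theorem (4.1).** *Let $Z$ be the total space of a family of IHS manifolds over $\mathbb P^1$ with non-constant period map. Every deformation of $Z$ admits a holomorphic submersion onto $\mathbb P^1$ whose fibers are holomorphic-symplectic and bimeromorphic to IHS manifolds. Its period map has the same degree as that of $Z$.*

In particular, every marked deformation of a twistor space has a *period cycle* in $C_1(\Omega)$.

### 1.2. The discriminant and the Torelli theorem

Let $\Delta$ be the set of primitive MBM classes; for K3 surfaces these are the $(-2)$-classes. The *discriminant* $\mathfrak D\subset C_1(\Omega)$ consists of the conics tangent to or contained in $\delta^\perp$ for some $\delta\in\Delta$. A family of IHS manifolds over a conic is *balanced* if every $\delta\in\Delta$ is of type $(1,1)$ on two fibers, being positive on the Kähler cone of one and negative on that of the other.

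**Theorem (6.3).** *Assume $b_2(M)\geq5$.*

(a) *The period cycles of the deformations of a marked twistor space are exactly the points of $C_1(\Omega)\setminus\mathfrak D$.*

(b) *The deformations with Kähler fibers are exactly the balanced families. They form a connected Hausdorff complex manifold, which maps locally biholomorphically onto $C_1(\Omega)\setminus\mathfrak D$.*

(c) *Two balanced families with the same period cycle have bimeromorphic total spaces.*

### 1.3. The answer for K3 surfaces

Every deformation of a K3 surface is Kähler, so here the classification is complete. Let $\Lambda$ be the K3 lattice.

**Theorem (6.4).** *The threefolds deformation equivalent to a K3 twistor space are exactly the total spaces of balanced K3 families. The period cycle induces a bijection*
$$
\{\text{deformations of a K3 twistor space}\}/\text{bimeromorphism}
\ \longrightarrow\ (C_1(\Omega)\setminus\mathfrak D)/\mathrm O(\Lambda).
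$$

We also exhibit a natural maximal domain for the universal deformation of twistor spaces, as requested in [GS, §8]. Two further consequences are that smooth limits of K3 twistor spaces are twistor spaces, and that the homotopy class of the twistor structure on $M\times S^2$ contains infinitely many deformation classes of complex structures.

### 1.4. Method and earlier work

The main idea for Theorem 4.1 is to represent limits of periods by holomorphic top forms on limits of fibers. Two periods represented on the same limit fiber must be orthogonal. A base point of the limiting pencil would make all limit periods pairwise orthogonal, which is impossible along a compact curve in $\Omega$. Singular fibers are then excluded by comparing a Pfaffian dimension bound with an $L^2$ estimate. For Theorem 6.3, we show that every conic in $\Omega$ carries a canonical complexified Kähler class.

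Catanese [Cat] studied deformations in the large of tori and torus fibrations. LeBrun [LeB] used pullbacks of twistor spaces to obtain complex structures on $M\times S^2$ with varying Chern numbers. Existence of *some* family over a given curve in $\Omega$ is proved in [GS] for K3 surfaces and extended to higher dimensions by Philippe [Phi]. Our sign changes are the elementary modifications of Burns and Rapoport [BR]. The local model for a balanced pair of signs occurs in Hitchin's twistor construction of ALE spaces [Hit].

In higher dimensions we need a variant of M.-L. Li's theorem on smooth limits of IHS manifolds [Li], which follows work of Perego [Per] and Liu–Shen [LS]. We prove this variant by Li's method in Section 3. That section is not needed for K3 surfaces.

# Part 1. Preliminaries

## 2. IHS manifolds and curves in the period domain

### 2.1. Conventions

A *family* is a proper holomorphic submersion with connected fibers. Two compact complex manifolds are *deformations* of each other if they are joined by a finite chain of families over the disc $\mathbb D$.

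A subset of a connected complex manifold is *thin* if it lies in a countable union of locally closed complex submanifolds of positive codimension. Its complement is dense and path connected, and every loop can be perturbed into this complement.

### 2.2. Marked IHS manifolds

Fix a connected component $\mathfrak M$ of the moduli space of marked IHS manifolds of dimension $N=2n$. Let $(\Lambda,q)$ be the Beauville–Bogomolov lattice, of signature $(3,b_2-3)$. Fujiki's relation gives a constant $c>0$ such that
$$
\int\sigma^n\alpha^n=c\,q(\sigma,\alpha)^n\qquad\text{whenever }q(\sigma)=0. \tag{2.1}
$$
The period domain is
$$
\Omega=\{[\sigma]\in\mathbb P(\Lambda_{\mathbb C}) : q(\sigma)=0,\ q(\sigma,\bar\sigma)>0\}.
$$
For $p\in\Omega$, let $H_p\subset\Lambda_{\mathbb R}$ be the space of classes orthogonal to $p$. It has signature $(1,b_2-3)$. The component $\mathfrak M$ determines a continuously varying positive cone $V_p\subset H_p$. We use the following known results.

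**Theorem 2.1.**

(a) ([Ver], [Huy2]) *The period map $\mathfrak M\to\Omega$ is a surjective local biholomorphism. A point $p$ of Picard number zero has one preimage, whose Kähler cone is $V_p$.*

(b) ([Mar1, §5], [AV1], [AV2]) *Let $b_2\ge5$. The primitive MBM classes form a set $\Delta=-\Delta\subset\Lambda$ on which $q$ is negative and bounded. Put $\Delta_p=\Delta\cap H_p$. Taking Kähler cones identifies the points of $\mathfrak M$ over $p$ with the chambers of $V_p\setminus\bigcup_{\delta\in\Delta_p}\delta^\perp$.*

(c) ([Mar2]) *There is a marked family over $\mathfrak M$ such that every marked family with fibers in $\mathfrak M$ is, locally on its base, the pullback under the classifying map.*

Over $\mathbb P^1$ the isomorphism in (c) is global, because the sheaf of marked isomorphisms is locally constant [HT, Theorem 2.1].

### 2.3. Two elementary lemmas

**Lemma 2.2 (Curves in $\Omega$).**

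(a) *The values of a non-constant holomorphic map $\mathbb P^1\to\Omega$ are not pairwise $q$-orthogonal.*

(b) *If $C\subset\Omega$ is a smooth conic and $v\in\Lambda_{\mathbb R}$ satisfies $q(v)>0$, then $C\cap v^\perp$ consists of two distinct points.*

*Proof.* (a) Otherwise the values span a totally isotropic subspace $U$. The Hermitian form $q(x,\bar y)$ has positive index at most one on $U$, since a positive isotropic complex plane would give a positive real four-space. The positive lines in $\mathbb P(U)$ therefore avoid a hyperplane. A compact curve cannot do so.

(b) Normalize $v$ and extend it to an orthonormal basis $v=v_1,v_2,v_3$ of a positive three-space $W$. For $[\sigma]\in\Omega$, the oriented plane $\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$ projects injectively to $W$. Its unit normal defines a map $\rho\colon\Omega\to S^2\subset W$. For unit vectors $w\in W$ we have $\rho^{-1}(\{\pm w\})=\Omega\cap w^\perp$. Since $C$ meets $v_2^\perp$, it is not contained in $v^\perp$.

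Suppose $C\cap v^\perp$ is a single point $p$. Then $\rho|_C$ omits one of $\pm v$, so it has degree zero. Put $z_i=q(\sigma,v_i)$. We have $\rho_2z_2+\rho_3z_3=-\rho_1z_1$, and $z_2(p),z_3(p)$ are linearly independent over $\mathbb R$. As $z_1$ has a double zero at $p$, the local degree of $\rho|_C$ there is $\pm2$. This is a contradiction, since $p$ is the only preimage of $\rho(p)$. ∎

**Lemma 2.3 (Bounded volume gives bounded periods).** *Let $X_j$ be compact holomorphic-symplectic $N$-folds of bounded volume, contained in a compact subset of a Hermitian manifold $Y$. Suppose they are marked, satisfy (2.1), and have periods in $\Omega$. If restriction $H^2(Y,\mathbb R)\to\Lambda_{\mathbb R}$ is surjective and independent of $j$, then their periods lie in a compact subset of $\Omega$.*

*Proof.* Normalize the symplectic forms by $q(\sigma_j,\bar\sigma_j)=1$. By (2.1), the $L^2$ norm of the top form $\sigma_j^n$ is constant. For a fixed closed two-form $\alpha$ on $Y$, Cauchy–Schwarz gives
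$$
c\,|q(\sigma_j,\alpha)|^n=\Big|\int_{X_j}\sigma_j^n\wedge\alpha^n\Big|\le \mathrm{const}\cdot\operatorname{vol}(X_j)^{1/2}.
$$
Thus the normalized classes $[\sigma_j]$ are bounded. ∎

## 3. Limits of IHS manifolds

A compact complex manifold is *of IHS type* if it is holomorphic-symplectic, is bimeromorphic to an IHS manifold, and has arbitrarily small deformations that are IHS. In dimension two these are the K3 surfaces.

Li [Li] treats families that are Kähler over the punctured disc. We need to allow non-Kähler fibers there too. The compactness strategy of Lemma 3.1, and the mass estimate and perturbation argument in Proposition 3.2, are taken from [Li]. For earlier use of Gauduchon metrics in limit problems, see [Pop].

### 3.1. Deformation invariance

**Lemma 3.1 (Compactness).** *Let $X_j\to X$ be fibers of a family, with Hermitian forms $\gamma_j\to\gamma$. Let $X'_j\to X'$ be fibers of a family of IHS manifolds, with Kähler forms $\omega'_j\to\omega'$. Suppose $\phi_j\colon X_j\to X'_j$ are biholomorphisms and the forms $T_j=\phi_j^*\omega_j'$ have bounded mass $\int T_j\wedge\gamma_j^{N-1}$.*

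*Then $X$ is holomorphic-symplectic. There are a bimeromorphic map $\phi\colon X\dashrightarrow X'$ and an effective real divisor $A$ such that a subsequence of $T_j$ converges to $\phi^*\omega'+[A]$.*

*Proof.* Choose symplectic forms $\sigma'_j\to\sigma'$. The norm of $\phi_j^*\sigma'_j$ is bounded pointwise by a constant times the trace of $T_j$. These holomorphic forms are thus bounded in $L^1$, and a subsequence converges to a closed holomorphic form $\sigma$. Since $\int\sigma^n\bar\sigma^n>0$, Hurwitz's theorem shows that $\sigma^n$ has no zeros.

Pass to a weak limit $T$ of $T_j$. In local coordinates, let $\nu(T,x,r)$ be the mean mass of $T$ on linear discs of radius $r$ centered at $x$. This increases with $r$ and tends to the Lelong number as $r\to0$. Fix $\varepsilon>0$ smaller than the area of every curve in $X'$. The set $\Sigma$ of points with Lelong number at least $\varepsilon$ is a proper analytic subset [Siu1].

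The derivatives of $\phi_j$ are bounded near each $x\notin\Sigma$. Otherwise Zalcman rescaling at points tending to $x$ gives a non-constant map $\psi\colon\mathbb C^N\to X'$. Monotonicity of $\nu$ gives $\nu(\psi^*\omega',0,R)\le\varepsilon$ for all $R$. On some line, $\psi$ is then non-constant of area at most $\varepsilon$. It extends to a rational curve, contradicting the choice of $\varepsilon$.

A subsequence therefore converges to a map $\phi\colon X\setminus\Sigma\to X'$. Since $\phi^*\sigma'=\sigma$, it is locally biholomorphic. Being a limit of injective maps, it is injective.

Near a general point of a divisorial component of $\Sigma$, choose coordinates $(z,w)$ with $\Sigma=\{z=0\}$. A potential of $T$ is subharmonic on every slice $w=\mathrm{const}$. Hence each map $\phi(\cdot,w)$ has finite area near $z=0$ and extends across it. By Baire's theorem, $\sup_{0<|z|\le r}|\partial_z\phi|$ is bounded for $w$ in some open set. Riemann's theorem then extends $\phi$ across an open part of this component.

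Siu's theorem [Siu2] says that a meromorphic map to a compact Kähler manifold extends across an analytic set once it extends across an open part of each divisorial component. Thus $\phi$ is bimeromorphic. The support theorem gives $T=\phi^*\omega'+[A]$. ∎

**Proposition 3.2.** *Every deformation of a manifold of IHS type is of IHS type.*

*Proof. Openness.* A manifold of IHS type is simply connected, satisfies the $\partial\bar\partial$-lemma and has $h^{2,0}=1$. Unobstructedness and local Torelli hold for such symplectic manifolds [ACRT]. We may therefore take its Kuranishi space to be a ball $B\subset\Omega$, all of whose fibers are symplectic $\partial\bar\partial$-manifolds.

Choose Gauduchon forms $\gamma_b$ depending smoothly on $b$ [Li, Lemma 3.1]. Using closed $(1,1)$-representatives, define
$$
\deg_b\alpha=\int_{X_b}\alpha\wedge\gamma_b^{N-1}\qquad(\alpha\in H_b).
$$
This is continuous in $(b,\alpha)$, since the Bott–Chern numbers are constant.

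Let $B_0\subset B$ be the dense connected set of points of Picard number zero. Let $K$ be a component of the non-empty open Kähler locus. Its fibers lie in one component of the marked moduli space, say $\mathfrak M$. For $b\in\overline K\cap B$, choose $b_j\in K\cap B_0$ tending to $b$, and choose $X'\in\mathfrak M$ over $b$. By Theorem 2.1(a), $X_{b_j}$ is isomorphic to the small deformation of $X'$ with period $b_j$. Continuity of the degree bounds the masses in Lemma 3.1, so $X_b$ is of IHS type.

If $b\in B_0$, then $X'$ contains no curves. The map $X_b\dashrightarrow X'$ is then holomorphic. It preserves volume forms, so it is an isomorphism and $b\in K$. Thus $K\cap B_0$ is open and closed in $B_0$. It follows that $B_0\subset K$, and all fibers over $B$ are of IHS type.

This also shows that the Kähler small deformations of a marked manifold of IHS type lie in one component $\mathfrak M$, which is constant in families. We say that the manifold *belongs to* $\mathfrak M$. Moreover, $\deg_b\ge0$ on $V_b$: this holds over $B_0$, and hence everywhere by continuity.

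*Closedness.* Let $\pi\colon\mathcal X\to\mathbb D$ be a family, and let $U$ be a component of the open set of fibers of IHS type. Work near a point of $\overline U$, which we call $0$, with a smooth family of Gauduchon forms.

It suffices to bound the functionals $\deg_t$ for $t\in U$ near $0$. Indeed, take $t_j\to0$ in $U$. By Lemma 2.3 we may assume that the periods converge in $\Omega$. Replace $X_{t_j}$ by a sufficiently close deformation of Picard number zero in the Kuranishi family of $X_0$. The degrees remain bounded. As above, Theorem 2.1(a) and Lemma 3.1 show that $X_0$ is of IHS type.

The coherent sheaf $R^2\pi_*\mathcal O$ has rank one. Near $0$, represent a generator of its free part by a $(0,2)$-form $e$, and let $t^k$ annihilate its torsion. Choose closed real forms $\alpha_i$ giving a basis of $H^2(\mathcal X,\mathbb R)$. There are holomorphic functions $\lambda_i(t)$ and smooth $(0,1)$-forms $\theta_i$ with
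$$
t^k(\alpha_i^{0,2}-\lambda_i e)=\bar\partial\theta_i.
$$
For $t\in U\setminus\{0\}$, a real class $\alpha=\sum c_i\alpha_i$ has type $(1,1)$ exactly when $\sum c_i\lambda_i(t)=0$. In that case $\alpha-d(\theta+\bar\theta)$, with $\theta=t^{-k}\sum c_i\theta_i$, is a closed $(1,1)$-form on $X_t$. Consequently,
$$
\deg_t\alpha=\int_{X_t}\alpha\wedge\gamma_t^{N-1}-2\operatorname{Re}\Big(t^{-k}\sum c_i g_i(t)\Big),\tag{3.1}
$$
where the functions $g_i(t)=\int_{X_t}\partial\theta_i\wedge\gamma_t^{N-1}$ are smooth at $0$.

If there is no torsion at $0$, we can take $k=0$ and the degrees are bounded. Hence $U$ contains the complement of the discrete support of the torsion.

We may now assume that $U$ contains a punctured neighborhood of $0$. The period map is given by the ratios of the $\lambda_i$, so it extends holomorphically to $0$. Its value there lies in $\Omega$ by Lemma 2.3. Let $\alpha(t)=\sum c_i(t)\alpha_i$ be a smooth section of the positive cones, and put $g=\sum c_ig_i$. Since $\deg_t\alpha(t)\ge0$, equation (3.1) bounds $\operatorname{Re}(t^{-k}g)$ from above.

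Suppose the Taylor series of $g$ starts in degree $l<k$. The leading term of $t^{-k}g$ is then $|t|^{l-k}$ times a non-zero trigonometric polynomial with only negative frequencies. Its real part is non-zero with mean zero, so it is positive on some ray. This contradicts the upper bound. Hence $g=O(|t|^k)$, and $\deg_t\alpha(t)$ is bounded. Applying this to a frame of such sections finishes the proof. ∎

### 3.2. Signs of MBM classes

**Lemma 3.3.** *Assume $b_2\ge5$. Let $B$ be the Kuranishi ball of a manifold belonging to $\mathfrak M$. Let $\delta\in\Delta$, and let $H$ be a connected open subset of $B\cap\delta^\perp$. The Kähler locus in $H$ is empty or has thin complement.*

*Proof.* Stratify the relative spaces of curves and divisors over $H$ into countably many manifolds, on each of which the projection has constant rank. Remove from $H$ the images of the non-submersive strata and the points of Picard number greater than one. The remaining set $H'$ has thin complement. Every curve or divisor in a fiber over $H'$ deforms to all nearby fibers over $H$. It suffices to show that the Kähler locus is closed in $H'$.

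Let $b_j\to b$ in $H'$, with $X_{b_j}$ Kähler. We may assume that $\delta$ has the same sign on all their Kähler cones. Choose $X'\in\mathfrak M$ over $b$ with this sign. By Theorem 2.1(b), $X_{b_j}$ converges to $X'$ in $\mathfrak M$. Lemma 3.1 gives $\phi\colon X_b\dashrightarrow X'$ and Kähler classes $\alpha_j$ on $X_{b_j}$ tending to $\beta+[A]$, where $\beta=\phi^*[\omega']$.

We claim that $\beta\cdot R\ge0$ for every curve $R\subset X_b$. Since $R$ deforms, $\alpha_j\cdot R>0$ for large $j$. This proves the claim if $A=0$. Otherwise let $A_1$ be a component of $A$. It also deforms, so $q(A_1,\alpha_j)>0$. As the Picard number is one, intersection with $R$ is a positive multiple of $q(A_1,\cdot)$. Finally, $q(A_1,\beta)$ is a positive multiple of $\int_{A_1}\beta\,(\sigma\bar\sigma)^{n-1}$. This is non-negative, since the positive current $\phi^*\omega'$ is smooth at the general point of $A_1$.

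We conclude as in [Huy1, §2]. Resolve $\phi$ by morphisms $u\colon W\to X_b$ and $u'\colon W\to X'$, with $u$ projective. They have the same exceptional divisors, since both canonical bundles are trivial. Write $u^*\beta-u'^*[\omega']=[E]$ with $E$ exceptional. Then $-E$ is $u$-nef and, by the claim, $E$ is $u'$-nef. The negativity lemma gives $E=0$. Thus $u'$ contracts the fibers of $u$, so $\phi$ is holomorphic and hence an isomorphism. ∎

Let $X$ belong to $\mathfrak M$, with $\delta\in\Delta$ of type $(1,1)$, and take $H$ to contain its period. If the Kähler locus in $H$ is non-empty, it is connected. We then let $\epsilon(X,\delta)\in\{+,-\}$ be the sign of $\delta$ on the corresponding Kähler cones. Otherwise we put $\epsilon(X,\delta)=0$.

By Lemma 3.3, $\epsilon(X,\delta)$ is locally constant in families where $\delta$ remains of type $(1,1)$. If $X$ is Kähler, it is the sign of $\delta$ on the Kähler cone of $X$.

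# Part 2. Deformations of twistor spaces

## 4. Persistence of the fibration

A *symplectic pencil of degree $d>0$* is a family $f\colon Z\to\mathbb P^1$ of manifolds of IHS type whose period map has degree $d$.

Let $X$ be a fiber and put $h=c_1(f^*\mathcal O(1))$. The manifold $Z$ is simply connected, and the Leray spectral sequence gives
$$
H^2(Z,\mathbb Z)/\mathbb Zh\cong H^2(X,\mathbb Z),\qquad H^1(Z,\mathcal O)=H^1(Z,f^*\mathcal O(1))=0.
$$
Since $f_*\Omega^2_{Z/\mathbb P^1}\cong\mathcal O(-d)$, we have $K_Z^{-1}\cong f^*\mathcal O(m)$ with $m=nd+2$. In particular, $Z$ determines its fibration.

Some class in $H^2(Z,\mathbb R)$ satisfies the hard Lefschetz theorem on $X$, because $X$ is diffeomorphic to a Kähler manifold. By Blanchard's theorem [Bla], the Leray spectral sequence with complex coefficients degenerates. Thus
$$
H^N(Z,\mathbb C)\longrightarrow H^N(X,\mathbb C)\quad\text{is surjective.}\tag{4.1}
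$$

**Theorem 4.1 (Deformations in the large).** *Let $\pi\colon\mathcal Z\to\mathbb D$ be a family, one of whose fibers is the total space of a symplectic pencil of degree $d$. Then $\pi$ factors through a family $\mathcal Z\to\mathbb P^1\times\mathbb D$ that makes every $Z_t$ a symplectic pencil of degree $d$.*

The proof occupies the rest of this section.

### 4.1. The setup

Let $Z_{t_0}$ be the given fiber. The class $c_1(K_{\mathcal Z/\mathbb D}^{-1})$ is divisible by $m$. The exponential sequence therefore gives a line bundle $L$ with $L^m\cong K_{\mathcal Z/\mathbb D}^{-1}$. Its restriction to $Z_{t_0}$ is $f^*\mathcal O(1)$.

The sheaf $\pi_*L$ is torsion-free, hence free. It has rank two by base change at $t_0$. Choose a basis $s_0,s_1$. These sections are linearly independent on every fiber, since a section vanishing on $Z_{t'}$ is divisible by $t-t'$. The divisors
$$
X_{\zeta,t}=\{s_0=\zeta s_1\}\cap Z_t,\qquad(\zeta,t)\in\mathbb P^1\times\mathbb D,
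$$
thus form an analytic family of $N$-dimensional cycles. Their integration currents and volume measures vary continuously.

Let $E\subset\mathbb D$ be the image of the zero set of the relative form $s_0\,ds_1-s_1\,ds_0$. It consists of the parameters where the pencil has a base point or a critical point. It is analytic and omits $t_0$, so it is discrete. By Proposition 3.2, $Z_t$ is a symplectic pencil of degree $d$ for $t\notin E$.

We must show that $E$ is empty. After recentering and shrinking, we may assume $E\subset\{0\}$ and work over a relatively compact disc with fixed Hermitian metrics. All $X_{\zeta,t}$ with $t\ne0$ are marked by $\Lambda=H^2(\mathcal Z,\mathbb Z)/\mathbb Zh$. They are homologous in $\mathcal Z$, and we write $X$ for any one of them. By Lemma 2.3, their periods lie in a compact set $K\subset\Omega$.

### 4.2. Limits of periods

Let $Y\subset Z_0$ be a compact analytic set of pure dimension $N$. We say that $[\sigma]\in\Omega$ is *carried by $Y$* if there are holomorphic $N$-forms $\eta_i$ on desingularizations $Y_i$ of its components such that
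$$
\int_X\sigma^n\beta=\sum_i\int_{Y_i}\eta_i\wedge\beta\qquad\text{for all }\beta\in H^N(\mathcal Z,\mathbb C).\tag{4.2}
$$

**Lemma 4.2.** *Let $(\zeta_j,t_j)\to(\zeta,0)$ with $t_j\ne0$. Let $\sigma_j$ be symplectic forms on $X_j=X_{\zeta_j,t_j}$ with $q(\sigma_j,\bar\sigma_j)=1$, whose classes converge to $\sigma$. Then $[\sigma]$ is carried by the support $Y$ of $X_{\zeta,0}$.*

*If $\sigma_j^n\to0$ locally uniformly outside a union $F$ of components of $Y$, then $[\sigma]$ is carried by $F$.*

*Proof.* Consider the closed currents $T_j(\beta)=\int_{X_j}\sigma_j^n\wedge\beta$ on $\mathcal Z$. Cauchy–Schwarz gives
$$
|T_j(\beta)|^2\le c\int_{X_j}\beta^{0,N}\wedge\overline{\beta^{0,N}}.
$$
A subsequence converges to a closed current $T$, which satisfies the same inequality with $X_{\zeta,0}$ in place of $X_j$. By the Riesz representation theorem, $T(\beta)=\int_{Y_{\rm reg}}\eta\wedge\beta$ for an $L^2$ form $\eta$ of type $(N,0)$.

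Since $T$ is closed, $\eta$ is holomorphic. Being a square-integrable top form, it extends to the desingularizations. This proves (4.2). Under the last hypothesis, $T$ vanishes outside $F$, and so does $\eta$. ∎

**Lemma 4.3 (Orthogonality).** *If $[\sigma]$ and $[\sigma']$ are carried by the support of the same divisor $X_{\zeta,0}$, then $q(\sigma,\sigma')=0$.*

*Proof.* Resolve the hypersurface $\{s_0=\zeta s_1\}\subset\mathcal Z$, without changing it over $t\ne0$, so that its central fiber $\sum m_iS_i$ has simple normal crossing support $S$. Every component of $X_{\zeta,0}$ is dominated by some $S_i$. Pull back the forms in (4.2) to one such $S_i$ for each component, divide by the degree, and use zero on the other $S_i$. This gives holomorphic $N$-forms $\eta_i$ with
$$
\int_X\sigma^n\beta=\sum_i\int_{S_i}\eta_i\wedge\beta.
$$

The cohomology of $S$ is computed by collections of smooth forms on the $S_i$ that agree on the double loci. The closed forms $\eta_i/m_i$ restrict to zero there for dimension reasons. They therefore define a class $u\in H^N(S,\mathbb C)$. A neighborhood of $S$ retracts onto it, so $u$ restricts to a nearby fiber $X$. Since $[X]=\sum m_i[S_i]$,
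$$
\int_Xu\,\beta=\int_X\sigma^n\beta\qquad\text{for all }\beta\in H^N(\mathcal Z,\mathbb C).
$$
By (4.1) and Poincaré duality, $u|_X=\sigma^n$.

Construct $u'$ from $\sigma'$ in the same way. A product of two holomorphic top forms vanishes, so
$$
c\,q(\sigma,\sigma')^n=\int_Xuu'=\sum_i\frac1{m_i}\int_{S_i}\eta_i\wedge\eta_i'=0.\qquad∎
$$

### 4.3. Absence of base points

**Proposition 4.4.** *The sections $s_0,s_1$ have no common zero.*

*Proof.* Choose $t_j\to0$ with $t_j\ne0$, and let $p_j\colon\mathbb P^1\to K$ be the period map of $Z_{t_j}$.

The derivatives of the $p_j$ are bounded. Otherwise, rescaling near some $\zeta_*$ produces a non-constant map $\mathbb C\to K$ of finite area, which extends to $\mathbb P^1$. By Lemma 4.2, its values on $\mathbb C$ are carried by the support of $X_{\zeta_*,0}$. By Lemma 4.3 they are pairwise orthogonal, contradicting Lemma 2.2(a). We may thus assume that $p_j$ converges uniformly to a map $p_0\colon\mathbb P^1\to\Omega$ of degree $d$.

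Suppose $F=\{s_0=s_1=0\}$ is non-empty. It is defined by two equations in the $(N+2)$-fold $\mathcal Z$ and is a proper subset of $Z_0$. Hence it has pure dimension $N$, and it is a union of components of every $X_{\zeta,0}$.

Let $\zeta\in\mathbb C$ be a regular value of $s_0/s_1$ on $Z_0\setminus F$, and let $\Theta$ trivialize $K_{\mathcal Z/\mathbb D}\otimes L^m$. For $t\ne0$, the residue
$$
\rho_t=\operatorname{Res}\frac{\Theta}{s_1^{m-1}(s_0-\zeta s_1)}
$$
is a holomorphic volume form on $X_{\zeta,t}$. These forms are bounded on compact subsets of $\mathcal Z\setminus F$, by the choice of $\zeta$.

On the other hand, $|\rho_t|\ge\mathrm{const}\cdot|s_1|^{1-m}$ everywhere. For each $\varepsilon>0$,
$$
\liminf_{t\to0}\ \operatorname{vol}\big(X_{\zeta,t}\cap\{|s_1|<\varepsilon\}\big)\ge\operatorname{vol}(F)>0.
$$
Therefore $\|\rho_t\|_{L^2}\to\infty$. The normalized volume forms tend to zero locally uniformly outside $F$. By Lemma 4.2, $p_0(\zeta)$ is carried by $F$.

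This holds for a dense set of $\zeta$. Since $F$ lies in every limit fiber, Lemma 4.3 shows that all values of $p_0$ are pairwise orthogonal. This again contradicts Lemma 2.2(a). ∎

### 4.4. Absence of critical points

We now have a holomorphic map $\Phi=(f,\pi)\colon\mathcal Z\to\mathbb P^1\times\mathbb D$, with $f=s_0/s_1$ and fibers of dimension $N$.

**Proposition 4.5.** *The map $\Phi$ is a submersion.*

*Proof.* Its critical values form a finite subset of $\mathbb P^1\times\{0\}$. Suppose $a$ is one of them. Choose a small ball $B$ around $a$ containing no other. After changing the basis $s_0,s_1$, we may assume $s_1\ne0$ over $B$.

The form $\tau=\Theta/s_1^m$ is a volume form relative to $\mathbb D$. It induces volume forms $\rho=\tau/df$ on the smooth fibers of $\Phi$. On each such fiber there are $n$ symplectic forms $\sigma$ with $\sigma^n=\rho$. As $B\setminus\{a\}$ is simply connected, we can choose one holomorphically. Its class defines a holomorphic map $B\setminus\{a\}\to\Lambda_{\mathbb C}$, which extends by Hartogs' theorem. By (2.1),
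$$
\int_{X_b}\rho\wedge\bar\rho\quad\text{is bounded as }b\to a.\tag{4.3}
$$

The inverse of $\sigma$ is a holomorphic section $\Pi$ of $\bigwedge^2T_{\mathcal Z/\mathbb D}$ over $B\setminus\{a\}$. It extends across $X_a$, which has codimension two. Contracting $\Pi^n$ with $\tau$ gives a non-zero constant multiple of the relative differential $df$. Thus the critical locus $\Sigma\subset X_a$ is exactly the locus where $\Pi$ has rank at most $2n-2$.

Among skew-symmetric matrices of size $2n+1$, this rank condition has codimension three. Hence $\dim\Sigma\ge N-1$.

Let $r$ denote distance to $\Sigma$. We have $|df|\le\mathrm{const}\cdot r$, and so $|\rho|\ge\mathrm{const}/r$. By (4.3) and convergence of the volume measures,
$$
\int_{X_a}r^{-2}\,d\mathrm{vol}<\infty.
$$
It follows that $\operatorname{vol}(X_a\cap\{r<\varepsilon\})=o(\varepsilon^2)$.

But there are at least $\mathrm{const}\cdot\varepsilon^{-2(N-1)}$ disjoint balls of radius $\varepsilon$ centered on $\Sigma$. By Lelong's inequality, each meets $X_a$ in volume at least $\mathrm{const}\cdot\varepsilon^{2N}$. This is a contradiction. ∎

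*Proof of Theorem 4.1.* Propositions 4.4 and 4.5 show that $E$ is empty. ∎

By Lemma 2.2(a), $\Omega$ contains no lines. A period map of degree two therefore embeds $\mathbb P^1$ as a smooth conic. For deformations of a twistor space this conic lies in $C_1(\Omega)$, by continuity.

## 5. Complexified Kähler classes and the discriminant

From now on we assume $b_2\ge5$.

A conic $C\in C_1(\Omega)$ spans a plane $\mathbb P(U)$. By Lemma 2.2(a), this plane is not contained in the quadric $q=0$. It therefore meets the quadric in $C$, and $q|_U$ is non-degenerate. We can parametrize $C$ by a quadratic polynomial $\sigma(\zeta)$ satisfying
$$
q(\sigma(\zeta),\sigma(\zeta'))=-\tfrac12(\zeta-\zeta')^2.
$$
In particular, $q(\dot\sigma)=1$. At $p=[\sigma(\zeta)]$, subtracting a multiple of $\sigma$ from $\dot\sigma$ gives a class $k_p\in H_p\otimes\mathbb C$ of square one. Up to sign, it depends only on $(C,p)$.

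**Proposition 5.1 (Positivity).** *The real part of $k_p$ has positive square.*

*Proof.* Write $k_p=a+ib$, so that $q(a)-q(b)=1$ and $q(a,b)=0$. The real span of $a,b$ is not negative definite. Otherwise some $v\in H_p$ with $q(v)>0$ would be orthogonal to it. Then $q(v,\sigma(\zeta))$ would vanish to second order at $p$, contradicting Lemma 2.2(b).

Suppose $q(a)\le0$. Then $q(b)<0$, and the preceding paragraph forces $a$ to be non-zero and isotropic. Perturb $a$ inside $b^\perp$ to a negative vector $a'$, and rescale $b$ to $b'$ so that $q(a'+ib')=1$. An element of $\mathrm{SO}(H_p\otimes\mathbb C)$ close to the identity takes $k_p$ to $a'+ib'$. It moves $C$ to another conic in $\Omega$ through $p$. This contradicts the first paragraph. ∎

We fix the sign by requiring
$$
a_p:=\operatorname{Re}k_p\in V_p.
$$
Then $k_p$ depends continuously on $(C,p)$. We call it the *complexified Kähler class* of $C$ at $p$. For a twistor cycle it is real, and equals the normalized Kähler class of the hyperkähler metric.

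For $\delta\in\Delta$, let $\delta_U$ be its orthogonal projection to $U$. Define a holomorphic function on $C_1(\Omega)$ by
$$
D_\delta(C)=q(\delta_U).
$$

**Lemma 5.2.** *We have $D_\delta(C)=0$ exactly when $C$ is tangent to or contained in $\delta^\perp$. For $p\in C\cap\delta^\perp$,*
$$
q(\delta,k_p)^2=D_\delta(C).
$$
*If $D_\delta(C)\ne0$, the values of $q(\delta,k_p)$ at the two intersection points are opposite.*

*Proof.* Write $\sigma=\sigma_0+\zeta\sigma_1+\zeta^2\sigma_2$ and $u(\zeta)=q(\delta,\sigma)=u_0+u_1\zeta+u_2\zeta^2$. The only non-zero products of the $\sigma_i$ are $q(\sigma_1)=1$ and $q(\sigma_0,\sigma_2)=-\frac12$. Hence $D_\delta(C)=u_1^2-4u_0u_2$.

Choose the parameter so that the points under consideration are finite. By continuity, after possibly negating $\sigma$, we have $k_p\equiv\dot\sigma\pmod\sigma$ for all finite $\zeta$. At a root of $u$ this gives $q(\delta,k_p)=\dot u$. The derivatives of a quadratic polynomial at its roots are the two square roots of its discriminant. ∎

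**Lemma 5.3 (Finiteness).**

(a) *Let $(p,\kappa)$ range over a compact set of pairs with $\kappa\in V_p$. Only finitely many $\delta\in\Delta$ are orthogonal to both members of some pair.*

(b) *On a compact subset of $C_1(\Omega)$, only finitely many $D_\delta$ take a value in $(-\infty,0]$.*

*Proof.* The classes in (a) lie in a compact family of negative definite subspaces and have bounded square. They therefore form a bounded subset of $\Lambda$.

For (b), suppose $D_\delta(C)\in(-\infty,0]$ and take $p\in C\cap\delta^\perp$. Lemma 5.2 gives $q(\delta,a_p)=0$, so (a) applies. ∎

Thus $\mathfrak D=\bigcup_\delta\{D_\delta=0\}$ is a locally finite union of hypersurfaces. On real cycles $D_\delta\ge0$, with equality exactly when $C\subset\delta^\perp$.

**Example 5.4 (A loop around the discriminant).** Given $\delta\in\Delta$, choose a positive real three-space orthogonal to $\pm\delta$ and to no other element of $\Delta$. Let $e_1,e_2,e_3$ be an orthonormal basis. For small $\xi\in\mathbb C^3$, the vectors $e_i+\xi_i\delta$ span the plane of a cycle $C_\xi$. Their Gram matrix is $I+q(\delta)\xi\xi^t$, so
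$$
D_\delta(C_\xi)=\frac{q(\delta)^2\sum\xi_i^2}{1+q(\delta)\sum\xi_i^2}.
$$
By Lemma 5.3, all $D_{\delta'}$ with $\delta'\ne\pm\delta$ avoid $(-\infty,0]$ near $C_0$. A small loop around a smooth point of $\sum\xi_i^2=0$ therefore changes the sign of $\sqrt{D_\delta}$ and preserves the other square roots.

The spaces spanned by the $e_i+\xi_i\delta$ are Hermitian positive. Thus positive cycles can be tangent to $\delta^\perp$, contrary to [GS, Lemma 3.6]. That lemma is not used here.

## 6. The Global Torelli Theorem

### 6.1. Balanced families

All marked pencils in this section have degree two, period cycle in $C_1(\Omega)$, and fibers belonging to $\mathfrak M$. A pencil over $C$ is *$\delta$-balanced* if $\epsilon(X_p,\delta)$ takes both values $+$ and $-$ on $C\cap\delta^\perp$. It is *balanced* if this holds for every $\delta\in\Delta$. Since $\epsilon$ is locally constant, the cycle of a balanced pencil lies outside $\mathfrak D$.

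**Proposition 6.1.** *For each $\delta\in\Delta$, being $\delta$-balanced is invariant under deformation of the marked total space.*

*Proof.* By Theorem 4.1, a deformation over $\mathbb D$ gives a marked family over $\mathbb P^1\times\mathbb D$. Let $H$ be the locus where $\delta$ has type $(1,1)$. The subsets $H^\pm=\{\epsilon=\pm\}$ are open and closed in $H$, hence analytic. Their images in $\mathbb D$ are analytic by properness.

If $Z_{t_0}$ is $\delta$-balanced, its two intersection points with $\delta^\perp$ are simple and persist near $t_0$. Both images thus contain an open set, so both equal $\mathbb D$. ∎

By Theorem 2.1(c), a marked family over $C$ with Kähler fibers is determined by its *lift*, a continuous section $s\colon C\to\mathfrak M$ of the period map. Every lift occurs. A lift extends uniquely to the germ of a neighborhood of $C$ in $\Omega$. As in [GS, §§5–6], these extensions make the set of pairs $(C,s)$ a possibly non-Hausdorff complex manifold, locally biholomorphic over $C_1(\Omega)$. Its charts carry families of the corresponding total spaces.

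Let $\mathcal T$ be the set of balanced pairs. By Proposition 6.1, it is a union of connected components.

A lift admits a continuous choice of Kähler classes $\kappa(p)$, by a partition of unity. Conversely, any continuous choice of $\kappa(p)\in V_p$ avoiding the walls determines a lift. This follows from Theorem 2.1(b) and openness of the Kähler condition.

For $(C,s)\in\mathcal T$, let $p$ be the point of $C\cap\delta^\perp$ where $\delta$ is positive, and put
$$
r_\delta(C,s)=q(\delta,k_p).
$$
These functions are continuous. By Lemma 5.2, they satisfy $r_\delta^2=D_\delta$ and $r_{-\delta}=r_\delta$. The cycle and the numbers $r_\delta$ determine all signs, and hence the lift.

Call $C\notin\mathfrak D$ *generic* if each $\Delta_p$, for $p\in C$, contains at most one pair $\pm\delta$. The non-generic cycles form a thin set. Indeed, a general small translate of a conic under $\mathrm{SO}(\Lambda_{\mathbb C})$ avoids a given codimension-two subvariety of the quadric.

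**Proposition 6.2 (The space of balanced families).** *The space $\mathcal T$ is Hausdorff and connected, and it maps onto $C_1(\Omega)\setminus\mathfrak D$. Over a generic cycle $C$, its points correspond to all choices of square roots $r_\delta=r_{-\delta}$ of $D_\delta(C)$ such that*
$$
\operatorname{Re}r_\delta>0\quad\text{for all but finitely many }\delta.\tag{6.1}
$$

*Proof. Separation.* The projection to $C_1(\Omega)$ and the continuous functions $r_\delta$ separate points.

*Surjectivity.* Let $C\notin\mathfrak D$. For small real $\theta$, the classes $\kappa(p)=\operatorname{Re}(e^{i\theta}k_p)$ lie in $V_p$ for all $p\in C$. There are countably many pairs $(p,\delta)$ with $p\in C\cap\delta^\perp$, and $q(\delta,k_p)\ne0$ for each. We can therefore choose $\theta$ so that all $\kappa(p)$ avoid the walls. The resulting lift is balanced by Lemma 5.2.

*The generic fiber.* Let $s$ be a balanced lift with Kähler classes $\kappa(p)$. If $\operatorname{Re}r_\delta\le0$, then at some $p\in C\cap\delta^\perp$ the class $\delta$ is orthogonal to a point of the segment from $\kappa(p)$ to $a_p$. Lemma 5.3(a) gives (6.1).

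Conversely, let $C$ be generic and $p\in C\cap\delta^\perp$. There are exactly two points of $\mathfrak M$ over $p$. Let $s'$ be a local section through the one different from $s(p)$. By Lemma 5.3(a), only finitely many walls separate continuously chosen Kähler classes of $s$ and $s'$ near $p$. The corresponding hyperplanes meet $C$ in a finite set. Thus $s=s'$ on a punctured neighborhood of $p$ in $C$, and we can change $s$ at $p$ alone.

Doing this at both points of $C\cap\delta^\perp$ negates $r_\delta$ and preserves the other roots. Any two systems satisfying (6.1) differ by finitely many such changes.

*Connectedness.* Continue a system satisfying (6.1) along a path of generic cycles. By Lemma 5.3(b), it still satisfies (6.1) at every point. It thus defines a lift of the path to $\mathcal T$. This lift is continuous: near each point it agrees with the local section of $\mathcal T\to C_1(\Omega)$ through that point, since the two have the same roots.

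Generic cycles form a path-connected set. Perturbing the loops of Example 5.4 into this set realizes each individual sign change by monodromy. Hence the points of $\mathcal T$ over generic cycles lie in one path component. They are dense, so $\mathcal T$ is connected. ∎

### 6.2. The main theorems

**Theorem 6.3 (Global Torelli Theorem and image of the period map).** *Let $b_2\ge5$, and let $Z_{\rm tw}$ be a marked twistor space with fibers in $\mathfrak M$.*

(a) *The period cycles of its marked deformations are exactly the points of $C_1(\Omega)\setminus\mathfrak D$.*

(b) *Its marked deformations with Kähler fibers are parametrized by the connected Hausdorff manifold $\mathcal T$. The map $\mathcal T\to C_1(\Omega)\setminus\mathfrak D$ is a surjective local biholomorphism.*

(c) *Two members of $\mathcal T$ with the same cycle are related by a bimeromorphic map that is an isomorphism of marked families outside finitely many fibers. Conversely, if two members have bimeromorphic total spaces, their cycles differ by an element of $\mathrm O(\Lambda)$.*

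*Proof.* On a twistor family the classes $k_p=a_p$ are Kähler, so it is balanced by Lemma 5.2. By Theorem 4.1 and Proposition 6.1, every deformation of $Z_{\rm tw}$ is a balanced pencil. Conversely, every member of the connected space $\mathcal T$ is a deformation of $Z_{\rm tw}$. Together with Proposition 6.2, this proves (a) and (b).

For (c), let $Z,Z'$ lie over $C$. Apply Lemma 5.3(a) to the segments between their Kähler classes. It shows that their lifts differ at only finitely many points. By Theorem 2.1(c), the families are isomorphic over the complement $C^\circ$ of these points.

The graphs of the fiberwise isomorphisms lie in one irreducible component of the relative cycle space of $Z\times_CZ'\to C$. This component has dimension one, since IHS manifolds have no non-zero holomorphic vector fields. Its cycles have a fixed homology class in the fibers. Their volumes with respect to smoothly varying fiberwise Kähler forms are therefore bounded. By Bishop's theorem, the component is compact. The union of its cycles is thus a compact analytic set of dimension $N+1$. One of its components is the closure of the graph over $C^\circ$, which gives the required bimeromorphic map.

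For the converse, an integral $(1,1)$-class on a very general fiber is orthogonal to all of $C$, and hence to $a_p$. The Picard lattice of that fiber is therefore negative definite. Since movable divisors have non-negative square, the fiber has no non-constant meromorphic functions. Thus the pencil is the algebraic reduction of its total space.

A bimeromorphic map consequently induces bimeromorphic maps of general fibers, and hence Hodge isometries of their lattices. As $\mathrm O(\Lambda)$ is countable, one isometry occurs for infinitely many fibers. It takes one conic to the other. ∎

**Theorem 6.4 (Answer to Question 1.1 for K3 surfaces).** *The deformations of a K3 twistor space are exactly the total spaces of balanced K3 families. The period cycle identifies their bimeromorphism classes with the points of*
$$
(C_1(\Omega)\setminus\mathfrak D)/\mathrm O(\Lambda).
$$
*Over a generic cycle, the marked deformations form a torsor under $\bigoplus_{\Delta/\pm1}\mathbb Z/2$. The generator indexed by $\pm\delta$ flops the two rational curves of classes $\delta$ and $-\delta$.*

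*Proof.* All fibers are K3 surfaces and hence Kähler, so Theorem 6.3(b) covers every deformation. For $g\in\mathrm O(\Lambda)$, one of $\pm g$ preserves $\mathfrak M$. It preserves balancedness and acts on cycles as $g$ does. The bijection now follows from Theorem 6.3(a) and (c).

The description of the generic fiber is Proposition 6.2. If $\Delta_p=\{\pm\delta\}$, the effective one of these classes is represented by a smooth rational curve. Transversality of $C$ and $\delta^\perp$ gives it normal bundle $\mathcal O(-1)^{\oplus2}$ in the threefold. Changing the lift at $p$ is its flop [BR, §7]. ∎

The quotient is a Hausdorff complex space, because the action on the cycle space is properly discontinuous [GS, §3.3].

### 6.3. Consequences

**Corollary 6.5 (A maximal domain).** *The section of $\mathcal T$ given by twistor families extends holomorphically to the dense open set*
$$
\mathcal U=\{C : D_\delta(C)\notin(-\infty,0]\text{ for all }\delta\in\Delta\}.
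$$
*The resulting section extends to no larger open subset of $C_1(\Omega)$.*

*Proof.* The set is open and dense by Lemma 5.3(b). For $C\in\mathcal U$, the classes $a_p$ avoid all walls and define a balanced lift. This lift varies continuously, and hence holomorphically, with $C$. Its $r_\delta$ are the principal square roots of the $D_\delta$.

No section of $\mathcal T$ exists at a point of $\mathfrak D$. At a point where $D_\delta<0$, the principal square root has no continuous extension, because $D_\delta$ is an open map. ∎

**Corollary 6.6 (Limits of twistor spaces).** *Let $\mathcal Z\to\mathbb D$ be a family of threefolds. If $Z_{t_j}$ is a K3 twistor space for a sequence $t_j\to0$, then so is $Z_0$.*

*Proof.* By Theorems 4.1 and 6.3, the family defines a continuous map to $\mathcal T$. At $t_j$ the cycle is real and every $r_\delta$ is positive. The same holds at $0$, since the $r_\delta$ never vanish. Thus $a_p$ is Kähler on each fiber of $Z_0$. The twistor family of one such Kähler class has the same lift as $Z_0$. ∎

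**Corollary 6.7 (Infinitely many deformation classes).** *Let $M$ be the K3 manifold. There are infinitely many pairwise deformation-inequivalent complex structures on $M\times S^2$ that are bimeromorphic to one twistor structure and homotopic to it as almost complex structures.*

*Proof.* Choose a twistor space $Z$ with generic cycle. This is possible because the real cycles form a maximal totally real submanifold. Choose $\delta\in\Delta$ and a non-zero isotropic $e\in\Lambda$ orthogonal to it. Put $\delta_j=(-1)^{b(j)}(\delta+je)$, where $b(j)$ is the binary digit sum of $j$. Prouhet's identity gives
$$
\sum_{0\le j<16k}q(x,\delta_j)=\sum_{0\le j<16k}q(x,\delta_j)^3=0\qquad(x\in\Lambda).
$$

Let $Z_k$ be obtained by flopping the curve of class $\delta_j$ for each $j<16k$. A flop of a curve $R$ changes $x^3$ by $-(x\cdot R)^3$ and $c_2\cdot x$ by $2x\cdot R$. Thus $Z_k$ and $Z$ have the same cubic form, $c_1$ and $p_1$. Both are simply connected and spin, with torsion-free homology and $b_3=0$. By Wall's classification [Wall, Theorems 5 and 9], they are diffeomorphic by a map identifying the homotopy classes of their almost complex structures.

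The pencil $Z_k$ fails to be balanced for exactly $16k$ pairs of roots. By Proposition 6.1, this number is a deformation invariant. ∎

## 7. Remaining questions

**Complex metrics.** The structures classified here live on $M\times S^2$. Near the K3 twistor cycles, [GS] obtains complex-hyperkähler metrics on $M$ from sections with normal bundle $\mathcal O(1)^{\oplus2}$. We do not construct such sections for distant cycles. Does every balanced family have one?

**Non-Kähler fibers.** In higher dimensions, Theorem 4.1 and Theorem 6.3(a) apply to all deformations, whereas Theorem 6.3(c) assumes Kähler fibers. By Lemma 3.1, an arbitrary deformation is fiberwise bimeromorphic to a member of $\mathcal T$ over the same cycle. Are their total spaces always bimeromorphic?

## References

[ACRT] B. Anthes, A. Cattaneo, S. Rollenske, A. Tomassini, *$\partial\bar\partial$-complex symplectic and Calabi–Yau manifolds: Albanese map, deformations and period maps*, Ann. Global Anal. Geom. 54 (2018).

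[AV1] E. Amerik, M. Verbitsky, *Rational curves on hyperkähler manifolds*, Int. Math. Res. Not. (2015).

[AV2] E. Amerik, M. Verbitsky, *Collections of parabolic orbits in homogeneous spaces, homogeneous dynamics and hyperkähler geometry*, Int. Math. Res. Not. (2020).

[BKS] A.-M. Brecan, T. Kirschner, M. Schwald, *Unobstructedness of hyperkähler twistor spaces*, arXiv:1810.01031.

[Bla] A. Blanchard, *Sur les variétés analytiques complexes*, Ann. Sci. École Norm. Sup. 73 (1956).

[BR] D. Burns, M. Rapoport, *On the Torelli problem for Kählerian K-3 surfaces*, Ann. Sci. École Norm. Sup. 8 (1975).

[Cat] F. Catanese, *Deformation in the large of some complex manifolds, I*, Ann. Mat. Pura Appl. 183 (2004).

[FHW] G. Fels, A. Huckleberry, J. A. Wolf, *Cycle Spaces of Flag Domains*, Birkhäuser, 2006.

[GS] D. Greb, M. Schwald, *Moduli of K3 families over $\mathbb P^1$ and complex-hyperkähler metrics induced by deformed twistor cycles*, arXiv:2311.13420.

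[Hit] N. Hitchin, *Polygons and gravitons*, Math. Proc. Cambridge Philos. Soc. 85 (1979).

[HT] B. Hassett, Y. Tschinkel, *Hodge theory and Lagrangian planes on generalized Kummer fourfolds*, Mosc. Math. J. 13 (2013).

[Huy1] D. Huybrechts, *The Kähler cone of a compact hyperkähler manifold*, Math. Ann. 326 (2003).

[Huy2] D. Huybrechts, *A global Torelli theorem for hyperkähler manifolds (after M. Verbitsky)*, Astérisque 348 (2012).

[LeB] C. LeBrun, *Topology versus Chern numbers for complex 3-folds*, Pacific J. Math. 191 (1999).

[Li] M.-L. Li, *Smooth limits of compact Kähler manifolds with vanishing first Chern class, I*, arXiv:2611.11925.

[Loo] E. Looijenga, *Teichmüller spaces and Torelli theorems for hyperkähler manifolds*, Math. Z. 298 (2021).

[LS] K. Liu, Y. Shen, *Limits of hyperkähler manifolds and moduli spaces of sheaves on K3 surfaces*, arXiv:2605.18065.

[Mar1] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, in Complex and Differential Geometry, Springer, 2011.

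[Mar2] E. Markman, *On the existence of universal families of marked irreducible holomorphic symplectic manifolds*, Kyoto J. Math. 61 (2021).

[Per] A. Perego, *Kählerness of moduli spaces of stable sheaves over non-projective K3 surfaces*, Algebr. Geom. 6 (2019).

[Phi] B. Philippe, *Hyperbolicity properties of moduli spaces of marked hyperkähler manifolds*, arXiv:2512.03638.

[Pop] D. Popovici, *Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics*, Invent. Math. 194 (2013).

[Siu1] Y.-T. Siu, *Analyticity of sets associated to Lelong numbers and the extension of closed positive currents*, Invent. Math. 27 (1974).

[Siu2] Y.-T. Siu, *Extension of meromorphic maps into Kähler manifolds*, Ann. of Math. 102 (1975).

[Ver] M. Verbitsky, *Mapping class group and a global Torelli theorem for hyperkähler manifolds*, Duke Math. J. 162 (2013); erratum, 169 (2020).

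[Wall] C. T. C. Wall, *Classification problems in differential topology V. On certain 6-manifolds*, Invent. Math. 1 (1966).
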